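\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Isotrivial abelian fibrations of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

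\begin{abstract}
We determine, up to isogeny and in all dimensions, the abelian varieties that are fibers of isotrivial fibrations of Calabi--Yau varieties. First, we prove that every simple factor of such a fiber is an elliptic curve or one of four CM Jacobians, of dimensions $2$, $3$, $3$ and $4$. The same holds for the constant part of an arbitrary abelian fibration. Second, we realize every product of these factors on a Calabi--Yau variety with terminal singularities. Finally, for Calabi--Yau manifolds on which the singular fibers form a normal crossing divisor, we show that the possible factors are exactly the elliptic curves and the Jacobian of $y^2=x^5+1$.
\end{abstract}

\maketitle

\section{Introduction}

Up to a quasi-\'etale cover, a projective variety with canonical singularities and trivial canonical class is a product of an abelian variety, irreducible symplectic varieties and Calabi--Yau varieties \cite{Bea,HP}. Fibrations by abelian varieties are among the few structures through which the last two classes can be studied in every dimension. They appear in Oguiso's work on threefolds \cite{Og}, and in recent results on boundedness \cite{EFGMS} and on deformations \cite{BDF}.

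This article addresses the following question: \emph{which abelian varieties can stay constant in such a fibration?} In dimension two there is no restriction, since any elliptic curve $E$ is the fiber of an isotrivial fibration of the Kummer surface of $E\times E'$. For hyper-K\"ahler manifolds, Kim, Laza and Martin \cite[Thm~1.3]{KLM} proved that the fiber of an isotrivial Lagrangian fibration is isogenous to a power of an elliptic curve. On the Calabi--Yau side there are many examples with elliptic factors \cite{Bor,Voi,CH}, and Gachet \cite{Ga} has restricted the abelian varieties with a quotient, free in codimension two, that has a Calabi--Yau resolution. We are not aware of an earlier answer to the question for Calabi--Yau varieties of arbitrary dimension.

We work with normal projective complex varieties $X$ subject to the condition
\begin{equation}\label{eq:star}
\begin{gathered}
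X\text{ has canonical singularities},\qquad K_X\sim 0,\\
H^1(X',\mathcal O_{X'})=0\ \text{ for every finite quasi-\'etale cover }X'\longrightarrow X.
\end{gathered}
\end{equation}
Such an $X$ is a \emph{Calabi--Yau variety} if none of these covers has a nonzero reflexive $p$-form with $0<p<\dim X$, and a \emph{Calabi--Yau manifold} if it is also smooth and simply connected.

An \emph{abelian fibration} is a surjective morphism $\pi:X\longrightarrow B$ to a normal projective variety whose general fiber is an abelian variety. Let $B_0\subset B$ be a smooth dense open set over which $\pi$ is smooth. The classes in $H^1(X_b,\QQ)$ with finite orbit under $\pi_1(B_0,b)$ form the first cohomology of an abelian variety $F$, well defined up to isogeny. We call $F$ the \emph{constant part} of $\pi$. If $\pi$ is isotrivial, then $F$ is its smooth fiber.

The answer involves four Jacobians.

\begin{definition}\label{def:exceptional}
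The \emph{exceptional} abelian varieties are
\[
\begin{aligned}
A_5&=J(y^2=x^5+1), &\qquad A_7&=J(y^2=x^7+1),\\
A_9&=J(y^3=x^4+x), & A_{15}&=J(y^3=x^5+1).
\end{aligned}
\]
They are simple of dimensions $2,3,3,4$, and $A_m$ has complex multiplication by $\QQ(\zeta_m)$.
\end{definition}

\begin{theorem}\label{main:fiber}
Let $X$ satisfy \eqref{eq:star} and let $\pi:X\longrightarrow B$ be an abelian fibration. Then the constant part of $\pi$ is isogenous to a product of elliptic curves and exceptional abelian varieties.
\end{theorem}

The fibration need not be flat or have a section, and nothing is assumed about its singular fibers.

\begin{corollary}
Let $X$ satisfy \eqref{eq:star}. An abelian fibration of $X$ is not isotrivial if one of its smooth fibers has a simple factor of dimension at least $5$, or a simple factor of dimension at least $2$ without complex multiplication.\qed
\end{corollary}

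The second result shows that Theorem \ref{main:fiber} is the only restriction.

\begin{theorem}\label{main:existence}
Let $F\neq 0$ be a product of elliptic curves and exceptional abelian varieties. Then there is a flat isotrivial fibration $\pi:X\longrightarrow\PP^N$ with general fiber $F$, where $X$ is a Calabi--Yau variety with terminal singularities and simply connected smooth locus. If none of $A_7,A_9,A_{15}$ is a factor of $F$, we can take $X$ smooth, with the singular fibers of $\pi$ forming a normal crossing divisor.
\end{theorem}

Together, Theorems \ref{main:fiber} and \ref{main:existence} settle the question for Calabi--Yau varieties. Smoothness gives a further obstruction.

\begin{theorem}\label{main:smooth}
Let $X$ be a manifold satisfying \eqref{eq:star} and let $\pi:X\longrightarrow B$ be an abelian fibration. Assume that $B_0$ can be chosen so that the divisorial part of $X\setminus\pi^{-1}(B_0)$ has normal crossings. Then the constant part of $\pi$ is isogenous to a product of elliptic curves and copies of $A_5$.
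\end{theorem}

\begin{remark}\label{rem:open}
Theorem \ref{main:smooth} is sharp by Theorem \ref{main:existence}, and we prove it under a weaker hypothesis (Theorem \ref{thm:smooth}). For manifolds with no hypothesis at all on the singular fibers, our classification is incomplete in one respect: we do not decide whether $A_7$, $A_9$ or $A_{15}$ can occur.
\end{remark}

We now outline the proofs and indicate what they take from earlier work. Let $G$ be the monodromy group of the constant part. In Section \ref{sec:inertia} we form the $G$-cover $Z\longrightarrow X$ that trivializes it, and an equivariant rational map $Z\dashrightarrow F$. For isotrivial Lagrangian fibrations this map, and the second fibration $X\dashrightarrow F/G$ that it induces, were introduced in \cite[Thm~3.1 and \S3.3]{KLM}. The map pushes the canonical volume of $X$ forward to Haar measure. Comparing the volumes of thin tubes, we find that the inertia of every ramification divisor of $Z$ acts on $F$ with age less than $1$. This is in the spirit of the correspondence of Ito and Reid \cite{IR} between crepant divisors and elements of age one.

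Automorphisms of abelian varieties with age less than $1$ were studied by Koll\'ar and Larsen \cite{KL}, in connection with uniruled quotients and with varieties dominated by Calabi--Yau manifolds. The eigenvalue list in Section \ref{sec:age} is essentially theirs. We include a short proof, because we need the CM types as well. The examples of Section \ref{sec:examples} follow the pattern of the Borcea--Voisin construction \cite{Bor,Voi,CH}. The obstruction of Section \ref{sec:smooth} is a version, for fibrations, of the fact that a unimodular triangulation of a cone must use its whole Hilbert basis (see \cite{FZ}).

\subsection*{Notation and Conventions}
We work over $\CC$. We write $\zeta_m=e^{2\pi i/m}$ and $\{x\}$ for the fractional part of $x$, taken entrywise for vectors. A finite group acting on an abelian torsor $F$ acts linearly on the abelian variety $F^0$ of translations, and on its Lie algebra $TF$. If $g$ has eigenvalues $e^{2\pi i a_j}$ on $TF$, with $0\le a_j<1$, we call the $a_j$ its \emph{exponents} and set
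\[ \age(g)=\textstyle\sum_j a_j .\]
A CM type of $\QQ(\zeta_m)$ is written as a subset $\Phi\subset(\ZZ/m)^\times$ containing exactly one element of each pair $\pm u$. We use the standard facts that $\Phi$ determines an abelian variety up to isogeny, that $\Phi$ and $u\Phi$ determine the same one, and that it is simple exactly when $\Phi$ is \emph{primitive}, i.e.\ has trivial stabilizer in $(\ZZ/m)^\times$ \cite[\S6, \S8]{Shi}.

\section{The trivializing cover and its inertia elements}\label{sec:inertia}

In this section $X$ satisfies \eqref{eq:star} and $\pi:X\longrightarrow B$ is an abelian fibration. We attach to $\pi$ certain elements of the monodromy group of its constant part and prove two facts about them. Each of them has small age (Theorem \ref{thm:age}), and together they move every factor of the constant part (Proposition \ref{prop:generation}).

\subsection{The map to the constant part}
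Put $X_0=\pi^{-1}(B_0)$. Let $H_\fin\subset H^1(X_b,\QQ)$ be the subspace of classes with finite monodromy orbit. The image $G$ of $\pi_1(B_0,b)$ in $\GL(H_\fin)$ is finite and determines a Galois \'etale cover $U\longrightarrow B_0$. Set
\[ p:Z_0=X_0\times_{B_0}U\longrightarrow U,\]
so that $H_\fin=H^0(U,R^1p_*\QQ)$. Let $Z$ be the normalization of $X$ in the function field of $Z_0$. Then $Z/G=X$, and $Z\longrightarrow X$ is \'etale over $X_0$. Fix a $G$-equivariant projective resolution $\tilde Z\longrightarrow Z$ that is an isomorphism over the smooth locus.

\begin{proposition}\label{prop:map}
There are an abelian torsor $F$ with a $G$-action and an equivariant rational map $\varphi:Z\dashrightarrow F$, regular on $Z_\reg$, with the following property. For every $u\in U$, the restriction of $\varphi$ to $Z_u=p^{-1}(u)$ is surjective and identifies $H^1(F,\QQ)$ with $H_\fin$.
\end{proposition}

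\begin{proof}
By the global invariant cycle theorem \cite[Thm~4.1.1]{Del}, the equivariant restriction map $H^1(\tilde Z,\QQ)\longrightarrow H_\fin$ is surjective. Its kernel is a $G$-invariant Hodge substructure. Let $V$ be the orthogonal complement of the kernel for a $G$-invariant polarization. It is the first cohomology of a quotient $F$ of the Albanese torsor of $\tilde Z$ by a $G$-invariant abelian subvariety. Let $\varphi$ be induced by the Albanese map. The morphism $Z_u\longrightarrow F$ is injective on $H^1$, with image $H_\fin$. A morphism of abelian torsors that is injective on $H^1$ is surjective.
\end{proof}

Thus $F$ represents the constant part of $\pi$. From now on, $\varphi$ denotes any map with the properties listed in Proposition \ref{prop:map}.

\begin{definition}
Let $D\subset Z$ be a prime divisor whose pointwise stabilizer in $G$ has order $m>1$. This stabilizer is cyclic. The \emph{inertia element} of $D$ is the generator that acts by $\zeta_m$ on the normal line of $D$ at a general point.
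\end{definition}

Near a general point of $D$ there are analytic coordinates $(w,y)$ in which
\begin{equation}\label{eq:coordinates}
D=Z\setminus Z_0=\{w=0\},\qquad g(w,y)=(\zeta_m w,y),
\end{equation}
where $g$ is the inertia element, and in which the map to $X$ is $(w,y)\mapsto(w^m,y)$.

\subsection{The age of an inertia element}

\begin{theorem}\label{thm:age}
Every inertia element acts on $F$ with age less than $1$.
\end{theorem}

Let $\Omega$ be the pullback to $Z_0$ of a generator of $\omega_X$, and let $\mu$ be the measure $|\Omega\wedge\overline\Omega|$. Its total mass is finite, because $X$ has canonical singularities. Let $\nu=p_*\mu$, and let $\lambda$ be the translation invariant probability measure on $F$.

\begin{lemma}\label{lem:measure}
We have $(\varphi,p)_*\mu=\lambda\otimes\nu$ on $F\times U$.
\end{lemma}

\begin{proof}
Locally on $U$, the form $\Omega$ is the product of a volume form of $U$ and a relative holomorphic top form. The latter is translation invariant on each fiber $Z_u$. By Fubini's theorem, $\mu$ is the integral, with respect to $\nu$, of the invariant probability measures of the fibers. The surjection $Z_u\longrightarrow F$ pushes each of these measures forward to $\lambda$.
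\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:age}]
Let $g$ be the inertia element of $D$, of order $m$. Choose a small closed polydisc with coordinates \eqref{eq:coordinates}, centered at $z\in D$, and let $T_r$ be its subset $|w|\le r$. The form $\Omega$ is a unit times $w^{m-1}\,dw\wedge dy$. Hence there is $c>0$ such that, for small $r$,
\begin{equation}\label{eq:lower}
\mu(T_r\cap Z_0)\ge c\,r^{2m}.
\end{equation}

The point $\varphi(z)$ is fixed by $g$. Choose linear coordinates $z_j$ on $F$, centered at this point, with $z_j\circ g=e^{2\pi i a_j}z_j$, where the $a_j$ are the exponents of $g$. By equivariance, the holomorphic function $z_j\circ\varphi$ is divisible by $w^{ma_j}$. So $\varphi(T_r)$ lies in a polydisc $P_r$ with radii $O(r^{ma_j})$, and
\[ \lambda(P_r)\le C\,r^{2m\age(g)} .\]

Let $U_r\subset U$ be the preimage of the image of $T_r$ in $B$. The compact sets $T_r$ decrease to a subset of $D$, and $D$ maps into $B\setminus B_0$. The sets $U_r$ therefore decrease to the empty set. Since $\nu$ is finite, $\nu(U_r)\to0$ as $r\to0$. Lemma \ref{lem:measure} and \eqref{eq:lower} now give
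\[ c\,r^{2m}\ \le\ \lambda(P_r)\,\nu(U_r)\ =\ o\bigl(r^{2m\age(g)}\bigr).\]
This forces $\age(g)<1$.
\end{proof}

\subsection{Existence of inertia elements}
For a simple abelian variety $A$, let $F_A\subset F^0$ be the largest abelian subvariety isogenous to a power of $A$. It is $G$-invariant, and $TF$ is the direct sum of the spaces $TF_A$.

\begin{proposition}\label{prop:generation}
If $F_A\neq0$, then some inertia element acts nontrivially on $F_A$.
\end{proposition}

\begin{proof}
Let $G'\subset G$ be the kernel of the action on $F_A$, and suppose that it contains every inertia element. Then $X'=Z/G'\longrightarrow X$ is unramified in codimension one. So $X'$ is a quasi-\'etale cover of $X$, and it has canonical, hence rational, singularities. The birational model $\tilde Z/G'$ has rational singularities too. Consequently
\[ H^1(X',\mathcal O_{X'})\cong H^1(\tilde Z,\mathcal O_{\tilde Z})^{G'}\supset\varphi^*H^1(F,\mathcal O_F)^{G'}\neq0,\]
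which contradicts \eqref{eq:star}.
\end{proof}

\section{Automorphisms of age less than one}\label{sec:age}

In this section we list the abelian varieties that an automorphism of age less than $1$ can move, and deduce Theorem \ref{main:fiber}.

We first record the CM types of the exceptional varieties. Each curve in Definition \ref{def:exceptional} has a diagonal automorphism of order $m$. Computing its action on the holomorphic forms $x^i\,dx/y^j$ gives, for a suitable generator,
\begin{equation}\label{eq:types}
A_5:\{1,2\},\qquad A_7:\{1,2,3\},\qquad A_9:\{1,2,4\},\qquad A_{15}:\{1,2,4,7\}.
\end{equation}
These types are primitive. The four CM types of $\QQ(\zeta_5)$ form one Galois orbit. Each of $\QQ(\zeta_7)$ and $\QQ(\zeta_9)$ has eight CM types. Two are induced from the imaginary quadratic subfield, and the other six form one orbit. So for $m=5,7,9$, every primitive type of $\QQ(\zeta_m)=\QQ(\zeta_{2m})$ gives $A_m$.

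For an automorphism $g$ of finite order of an abelian variety $F$, let $F(m)$ be the abelian subvariety on which the eigenvalues of $g$ are the primitive $m$-th roots of unity. Then $(g-1)F$ is isogenous to $\prod_{m\ge2}F(m)$, and the age of $g$ is the sum of its ages on the $F(m)$.

\begin{proposition}[cf.\ \cite{KL}]\label{prop:list}
Suppose that $\age(g)<1$, and that $F(m)\ne0$ for some $m\ge2$. Then one of the following holds.
\begin{enumerate}
\item $m\in\{2,3,4,6,8,12\}$, and $F(m)$ is isogenous to a power of an elliptic curve.
\item $m\in\{5,10\}$, and $F(m)$ is isogenous to a power of $A_5$.
\item The integer $m$, the exponents of $g$ on $F(m)$ and the isogeny class of $F(m)$ appear in Table \ref{table:types}.
\end{enumerate}
Case \textup{(3)} occurs for at most one value of $m$.
\end{proposition}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$m$ & $7$ & $14$ & $9$ & $18$ & $15$\\ \hline
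$m\cdot$exponents & $1,2,3$ & $1,3,5$ or $1,3,9$ & $1,2,4$ or $1,2,5$ & $1,5,7$ or $1,5,11$ & $1,2,4,7$\\ \hline
$F(m)$ & $A_7$ & $A_7$ & $A_9$ & $A_9$ & $A_{15}$\\ \hline
\end{tabular}
\caption{Simple factors of dimension at least $3$ moved with age less than $1$.}
\label{table:types}
\end{table}

\begin{proof}
The age on $F(2)$ is $\frac12\dim F(2)$, which settles $m=2$. Let $m\ge3$. Then $H_1(F(m),\QQ)$ is a vector space over $\QQ(\zeta_m)$, say of dimension $r$. The multiplicities of $\zeta_m^u$ and $\zeta_m^{-u}$ on the Lie algebra add up to $r$. These two eigenvalues cannot both occur, as their exponents add up to $1$. Hence the eigenvalues form a CM type $\Phi$, each with multiplicity $r$. A basis over $\QQ(\zeta_m)$ then splits the Hodge structure, so $F(m)$ is isogenous to the $r$-th power of the abelian variety of type $\Phi$. Moreover
\[ 1>r\sum_{u\in\Phi}\Bigl\{\frac um\Bigr\}\ge r\,s(m),\qquad\text{where}\quad s(m)=\sum_{\substack{0<u<m/2\\ (u,m)=1}}\frac um .\]

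Write $\|x\|$ for the distance from $x$ to $\ZZ$. The sum $\sum_{u=0}^{d-1}\|u/d\|$ equals $\frac d4$ for even $d$, and $\frac d4-\frac1{4d}$ for odd $d$. With $\phi$ denoting Euler's function, M\"obius inversion gives
\[ s(m)=\frac{\phi(m)-\epsilon(m)}8 .\]
Here $\epsilon$ is the multiplicative function with $\epsilon(2)=-1$, $\epsilon(2^k)=0$ for $k\ge2$, and $\epsilon(\ell^k)=(1-\ell)/\ell^k$ for odd primes $\ell$. As $|\epsilon|\le1$, the inequality $s(m)<1$ implies $\phi(m)\le8$. The values in this range are
\[
\begin{array}{c|cccccccccccccc}
m&3&4&6&5&10&8&12&7&14&9&18&15&16,20,24&30\\ \hline
\rule{0pt}{2.6ex}s(m)&\frac13&\frac14&\frac16&\frac35&\frac25&\frac12&\frac12&\frac67&\frac9{14}&\frac79&\frac{13}{18}&\frac{14}{15}&1&\frac{16}{15}
\end{array}
\]
and the last two columns are excluded. For $m=3,4,6,8,12$, every CM type is induced from an imaginary quadratic field, which gives (1). For $m=5,10$ we get (2).

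For the remaining $m$ we have $s(m)>\frac12$. So $r=1$, and only one such $m$ can occur. The types whose sum is less than $m$ are found by starting from $\{u<m/2\}$ and replacing some $u$ by $m-u$. They are the ones in Table \ref{table:types}, and all of them are primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:fiber}]
Let $A$ be a simple factor of $F$. By Proposition \ref{prop:generation}, there is an inertia element $g$ with $(g-1)F_A\ne0$. So $A$ is a factor of $(g-1)F^0$. By Theorem \ref{thm:age} we have $\age(g)<1$, and Proposition \ref{prop:list} shows that $A$ is an elliptic curve or is isogenous to an exceptional variety.
\end{proof}

\section{Construction of the fibrations}\label{sec:examples}

This section proves Theorem \ref{main:existence}. We build one degeneration over the affine line for each simple factor, and combine these degenerations over a projective space.

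\subsection{Local models}
Let $A$ be an elliptic curve or an exceptional abelian variety. By \eqref{eq:types}, it has an automorphism $g$ of order $m$ with exponents $b_i/m$ as follows:
\[
\begin{array}{c|ccccc}
A&\text{elliptic curve}&A_5&A_7&A_9&A_{15}\\ \hline
m&2&5&7&9&15\\
b&(1)&(1,3)&(1,2,3)&(1,2,5)&(1,2,4,7).
\end{array}
\]
In every case
\begin{equation}\label{eq:sum}
b_i>0\qquad\text{and}\qquad\textstyle\sum_i b_i=m-1 .
\end{equation}
Let $Q=(A\times\mathbb A^1)/\mu_m$, where the generator acts by $(a,s)\mapsto(ga,\zeta_ms)$. The function $t=s^m$ descends to $Q$, and $\Gm$ acts on $Q$ by scaling $s$.

Since $A$ is simple, each nontrivial power of $g$ has finitely many fixed points. By \eqref{eq:sum}, the singularities of $Q$ are therefore isolated Gorenstein cyclic quotient singularities. They are toric in linear eigencoordinates. At each of them choose a regular triangulation of the simplex of age one that uses all its lattice points. This gives a projective crepant toric modification with terminal singularities. It is smooth if $\dim Q\le3$, since lattice segments and triangles without further lattice points are unimodular.

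The modification is the blowup of a monomial ideal cosupported at the singular point. Such an ideal is algebraic and $\Gm$-invariant. We obtain a projective, crepant, $\Gm$-equivariant morphism
\[ \tilde Q\longrightarrow Q \]
with $\tilde Q$ terminal. If $\dim A\le2$, then $\tilde Q$ is smooth and the support of $t^{-1}(0)$ has normal crossings.

\subsection{The global construction}
Write $F=F_1\times\dots\times F_r$, and let $g_j$, $m_j$, $\tilde Q_j$, $s_j$, $t_j$ be the above data for $F_j$. Put
\[ G=\prod_j\mu_{m_j},\qquad N+1=3\sum_j(m_j-1),\]
so that $N\ge2$. Choose general forms $f_j$ of degree $3m_j$ in $x_0,\dots,x_N$. They define smooth hypersurfaces of $\PP^N$ that cross normally. Let
\[ X=\Bigl\{(x,q_1,\dots,q_r)\in(\CC^{N+1}\setminus0)\times\prod_j\tilde Q_j\ :\ t_j(q_j)=f_j(x)\text{ for all }j\Bigr\}\Big/\Gm ,\]
where $\Gm$ acts with weight $1$ on $x$ and weight $3$ on each $s_j$. The projection $\pi:X\longrightarrow\PP^N$ is projective, and its fiber is $F$ away from $\prod f_j=0$.

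\begin{proof}[Proof of Theorem \ref{main:existence}]
We verify the required properties in four steps.

\smallskip\noindent
(Singularities) Near a point of $\PP^N$, the $f_j$ that vanish there are part of a coordinate system. Over a neighborhood of that point, $\pi$ is therefore analytically locally a product of the corresponding maps $t_j:\tilde Q_j\longrightarrow\mathbb A^1$ and a smooth morphism. So $\pi$ is flat and $X$ is terminal. If all $F_j$ have dimension at most $2$, then $X$ is smooth and the singular fibers form a normal crossing divisor.

\smallskip\noindent
(Canonical class) Let
\[ Y=\{s_j^{m_j}=f_j(x)\text{ for all }j\}\subset\PP(1^{N+1},3^r).\]
It is a smooth $G$-cover of $\PP^N$, and $K_Y\sim0$ by the choice of $N$. As a quasi-smooth weighted complete intersection of dimension at least $2$, it is simply connected \cite[\S3.2]{Dol}. The direct image of $\mathcal O_Y$ on $\PP^N$ is a sum of line bundles, so $h^{p,0}(Y)=0$ for $0<p<N$.

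Replacing $\tilde Q_j$ by $Q_j$ in the definition of $X$ gives $W=(F\times Y)/G$, and $X\longrightarrow W$ is crepant. The group $G$ acts freely outside a subset of codimension at least $2$. The $j$-th generator multiplies the volume form $\Omega_Y$ of $Y$ by $\zeta_{m_j}$. By \eqref{eq:sum}, it multiplies the volume form of $F$ by $\zeta_{m_j}^{-1}$. Hence $K_W\sim0$ and $K_X\sim0$.

\smallskip\noindent
(Forms) Let $W^\circ\subset W$ be the quotient of the free locus. It is also an open subset of $X_\reg$. A reflexive form on $X$ restricts to $W^\circ$, and so gives a $G$-invariant holomorphic form on $F\times Y$. The holomorphic forms on $F\times Y$ have an eigenbasis consisting of the $dz_I$ and the $dz_I\wedge\Omega_Y$, where the $z_i$ are eigencoordinates on the $F_j$. By \eqref{eq:sum}, the form $dz_I$ is invariant only if $I$ is empty, and $dz_I\wedge\Omega_Y$ is invariant only if $I$ contains all indices. So $X$ has no reflexive forms of intermediate degree.

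\smallskip\noindent
(Fundamental group) Write $F_j=V_j/\Lambda_j$. Since $Y$ is simply connected,
\[ \pi_1(W^\circ)=\prod_j(\Lambda_j\rtimes\mu_{m_j}),\]
and this group surjects onto $\pi_1(X_\reg)$. It is generated by the affine maps $\gamma:v\mapsto g_jv+\ell$ of the spaces $V_j$, with $\ell\in\Lambda_j$.

Each $\gamma$ has a fixed point, because $g_j-1$ is invertible on $V_j$. This point gives a singularity of $Q_j$ of type $\frac1{m_j}(b,1)$. The lattice point $\frac1{m_j}(b,1)$ has age one, so it defines a divisor of $\tilde Q_j$, and hence a divisor of $X$. A small loop around this divisor represents the conjugacy class of $\gamma$, and it bounds a disc in $X_\reg$. Thus $X_\reg$ is simply connected. In particular $X$ has no nontrivial quasi-\'etale cover, and it is a Calabi--Yau variety.
\end{proof}

\section{Fibrations of manifolds}\label{sec:smooth}

We return to the notation of Section \ref{sec:inertia} and prove the following form of Theorem \ref{main:smooth}.

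\begin{theorem}\label{thm:smooth}
Suppose that $X$ is smooth and that $\varphi:Z\dashrightarrow F$ is a morphism. Then none of $A_7,A_9,A_{15}$ is an isogeny factor of $F$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main:smooth}]
By purity, the cover $Z\longrightarrow X$ is branched along a normal crossing divisor. So $Z$ has quotient singularities. A rational map from a variety with rational singularities to an abelian variety is a morphism \cite[Lem~8.1]{Kaw}. Now combine Theorems \ref{main:fiber} and \ref{thm:smooth}.
\end{proof}

For the rest of the section we make the assumptions of Theorem \ref{thm:smooth}, and suppose that $F_A\ne0$ for some $A\in\{A_7,A_9,A_{15}\}$. Let $K=\End(A)\otimes\QQ$ and $q=\dim A$. Using Proposition \ref{prop:generation}, fix an inertia element $g$ that acts nontrivially on $F_A$.

\subsection{Reduction to one simple factor}

\begin{lemma}\label{lem:commute}
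If an inertia element $h$ acts nontrivially on $F_A$, then $(h-1)F_A$ is isogenous to $A$. The actions of any two inertia elements on $F_A$ commute.
\end{lemma}

\begin{proof}
The first assertion follows from Theorem \ref{thm:age} and Proposition \ref{prop:list}. These also show that $h$ has order at least $7$ on $F_A$.

The field $K$ is the center of $\End(F_A)\otimes\QQ$, so $G$ acts $K$-linearly on $H_1(F_A,\QQ)$. After embedding $K$ in $\CC$, an inertia element that acts nontrivially becomes a complex reflection of order at least $7$. Two such reflections generate a finite group, which acts faithfully on the span of their roots. If this span is a line or a reducible plane, they commute. Otherwise they generate an irreducible reflection group of rank two. By the classification in \cite{ST}, reflections in the primitive groups of rank two have order at most $5$, and reflections of order greater than $2$ in the imprimitive groups are diagonal. So this last case does not occur.
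\end{proof}

Let $L=(g-1)TF_A$. By Lemma \ref{lem:commute}, every inertia element preserves $L$ and its complement
\[ L'=\ker(g-1\mid TF_A)\oplus\bigoplus_{A'\not\sim A}TF_{A'} ,\]
and acts on $L$ by a root of unity of $K$. Choose a basis $e_1,\dots,e_q$ of $L$ consisting of eigenvectors for $K$. Let $z_1,\dots,z_q$ be the dual linear forms, extended by zero on $L'$.

A root of unity $h\in K$ has an \emph{exponent vector} $a(h)\in[0,1)^q$, defined by $he_j=e^{2\pi ia_j(h)}e_j$. If $h\ne1$, all entries of $a(h)$ are positive. We call $a(h)$ \emph{small} if $h\neq1$ and the entries add up to less than $1$. By Theorem \ref{thm:age}, the exponent vector of an inertia element is zero or small.

\subsection{Decomposition of exponent vectors}
The next statement is where smoothness is used.

\begin{proposition}\label{prop:sum}
Let $k\geq1$ be such that $g^k$ acts nontrivially on $L$. Then $a(g^k)=\{k\,a(g)\}$ is a sum of small vectors.
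\end{proposition}

\begin{proof}
We construct an arc along which the functions $z_j$ vanish to the least orders compatible with $g^k$. We then compute these orders a second time on $X$.

\smallskip\noindent
(Step 1) The family $Z_0\longrightarrow U$ is a torsor under an abelian scheme $P$, and $\varphi$ induces an equivariant surjection $P\longrightarrow F^0\times U$. Take the complement of its kernel with respect to a $G$-invariant polarization. This gives an integer $M\ge1$ and an equivariant homomorphism $\iota:F^0\times U\longrightarrow P$ such that
\[ \varphi(\iota(\tau)+x)=\varphi(x)+M\tau\qquad\text{for }\tau\in F^0,\ x\in Z_0 .\]

Let $m$ be the order of $g$. In the coordinates \eqref{eq:coordinates}, consider the formal arc $c(s)=(s,0)$. It satisfies $c(\zeta_ms)=g\,c(s)$. Regard the $z_j$ as functions on $F$ near $o=\varphi(c(0))$, vanishing at $o$. For general $\kappa_j\in\CC$, put
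\[ \tau(s)=\exp\Bigl(\sum_j\kappa_j\,s^{\,m\,a_j(g^k)}e_j\Bigr)\in F^0(\CC[[s]]),\qquad c'(s)=\iota(\tau(s))+c(s^k).\]
Then $c'$ is a $\CC((s))$-point of $Z_0$ with $c'(\zeta_ms)=g^kc'(s)$. It extends to a $\CC[[s]]$-point of $Z$ by properness. Let $z=c'(0)$. Since $\varphi$ is a morphism and $\tau(0)=0$, we have $\varphi(z)=o$.

Set $\psi_j=z_j\circ\varphi$, a holomorphic germ at $z$. The series $z_j(\varphi(c(s^k)))$ has order at least $km\,a_j(g)\ge m\,a_j(g^k)$. Since the $\kappa_j$ are general,
\begin{equation}\label{eq:order}
\ord_s(\psi_j\circ c')=m\,a_j(g^k).
\end{equation}
The image of $c'$ in $X$ is invariant under $s\mapsto\zeta_ms$. So it is an arc $\bar c$ in the parameter $u=s^m$. Let $x=\bar c(0)$.

\smallskip\noindent
(Step 2) The germ $(X,x)$ is smooth, and it is the quotient of $(Z,z)$ by the stabilizer $G_z$. By purity of the branch locus, $G_z$ is generated by inertia elements. It fixes $o$, so each $\psi_j$ is an eigenfunction of $G_z$. Thus $\psi_j^{|G|}$ descends to $(X,x)$, and we may write
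\[ \frac1{|G|}\operatorname{div}\bigl(\psi_j^{|G|}\bigr)=\sum_D c_{j,D}\,D,\qquad c_{j,D}\ge0 .\]
Here $D$ runs over the prime divisors of the germ $(X,x)$ that occur for some $j$.

Let $h_D\in G_z$ be the inertia element of a divisor of $(Z,z)$ above $D$, with $h_D=1$ if there is no ramification. The coordinates \eqref{eq:coordinates} show that
\[ c_{j,D}\equiv a_j(h_D)\pmod\ZZ .\]
Each $D$ is Cartier, because $X$ is smooth, and by \eqref{eq:order} it does not contain $\bar c$. So $n_D=\ord_u\bar c^{\,*}D$ is a positive integer, and \eqref{eq:order} becomes
\[ a_j(g^k)=\sum_Dn_D\,c_{j,D}.\]
The left side is less than $1$. Hence every $c_{j,D}$ is less than $1$, and so equals $a_j(h_D)$. We conclude that $a(g^k)=\sum_Dn_D\,a(h_D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
In each of the three cases we find a power of $g$ that violates Proposition \ref{prop:sum}.

Suppose $A=A_7$. After reordering the basis, the exponent vectors of the roots of unity of $K$ are $\{\frac l{14}(1,3,5)\}$ for $l\in\ZZ/14$. The small ones, for $l=1,3,6$, are
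\[ \tfrac1{14}(1,3,5),\qquad\tfrac1{14}(3,9,1),\qquad\tfrac1{14}(6,4,2).\]
Each of these values of $l$ generates a subgroup containing $10$. So some power of $g$ has exponent vector $\frac1{14}(10,2,8)$. Its second entry is less than the second entry of every small vector, so it is not a sum of small vectors.

Suppose $A=A_9$. The exponent vectors are $\{\frac l{18}(1,5,7)\}$ for $l\in\ZZ/18$. The small ones, for $l=1,4,8,11$, are
\[ \tfrac1{18}(1,5,7),\qquad\tfrac1{18}(4,2,10),\qquad\tfrac1{18}(8,4,2),\qquad\tfrac1{18}(11,1,5).\]
Each of these values of $l$ generates a subgroup containing $6$. So some power of $g$ has exponent vector $\frac1{18}(6,12,6)$. Every small vector exceeds it in the first or the third entry.

Suppose $A=A_{15}$. By Proposition \ref{prop:list}, a root of unity with small vector has order $15$ and type $\{1,2,4,7\}$. This type is primitive, so there is only one such root of unity. The only small vector is thus $a(g)=\frac1{15}(1,2,4,7)$, and $a(g^3)=\frac1{15}(3,6,12,6)$ is not a multiple of it.
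\end{proof}

\section{Additional remarks}

The argument of Section \ref{sec:inertia} also applies to fibers that are not abelian varieties. For any fibration of a manifold, define the constant part by the classes of finite orbit in the first cohomology of a smooth fiber.

\begin{proposition}
Let $X$ be a manifold satisfying \eqref{eq:star}, and let $\pi:X\longrightarrow B$ be a surjective morphism with connected fibers to a normal projective variety. Then the constant part of $\pi$ is isogenous to a product of elliptic curves and exceptional abelian varieties.
\end{proposition}

\begin{proof}
The proof of Theorem \ref{main:fiber} uses the structure of the fibers only to show that $Z_u\longrightarrow F$ is surjective and pushes the normalized canonical measure forward to $\lambda$. A smooth fiber $Z_u$ has trivial canonical bundle. Its Albanese map is therefore surjective, and becomes the projection of a product after base change by an isogeny \cite[Thm~8.3]{Kaw}. So it pushes the canonical measure forward to an invariant measure. The torsor $F$ is a quotient of the Albanese torsor of $Z_u$, and both properties follow.
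\end{proof}

\begin{remark}
Theorem \ref{main:fiber} needs the condition on covers in \eqref{eq:star}. Let $F$ be any abelian variety of odd dimension at least $3$, and let $E$ be an elliptic curve. Then $X=(F\times E)/{\pm1}$ has terminal singularities, $K_X\sim0$ and $H^1(X,\mathcal O_X)=0$. Yet $X\longrightarrow E/{\pm1}$ is isotrivial with fiber $F$.
\end{remark}

\begin{remark}
The question left open in Remark \ref{rem:open} has a concrete test case. For $A=A_7,A_9,A_{15}$, Theorem \ref{thm:smooth} shows that the varieties $X$ of Section \ref{sec:examples} are singular for every choice of triangulation. It does not rule out a smooth model obtained from them by flops, because $\varphi$ need not remain a morphism after a flop.
\end{remark}

\end{document}
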